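\documentclass[aps,prd,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vi}{U_{\rm i}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Squirt of a billiard ball struck by an elastic cue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the off-center stroke of a billiard ball by a cue that bends as a continuous beam, with Coulomb friction at its rounded tip.
We derive the squirt angle, with a controlled error, without introducing an adjustable end-mass.
It is the sum of an inertial term and a comparable term due to the bending moment at the tip, and the two vary oppositely with the stiffness and the contact time.
We also prove that the squirt in this model has a positive lower bound that is independent of the stiffness, the force history and the sequence of stick and slip.
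The bound is sharp for a light shaft.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The mechanics of the cue stroke goes back to Coriolis~\cite{Coriolis}.
A ball struck to one side of its center leaves at a small angle $\psi$ to the cue, called the squirt angle.
Let the ball have mass $M$, radius $R$ and rotational inertia $\nu MR^2$, and let the impact parameter be $b=R\sin\phi$.
Shepard~\cite{Shepard} assumed that the tip grips the ball and carries an ``end-mass'' $m_e$ sideways, which gives
\be{Shepard}
\tan\psi=\frac{\nu^{-1}\sin\phi\cos\phi}{1+M/m_e+\nu^{-1}\cos^2\phi}.
\ee
Alciatore~\cite{Alciatore} found that only the last 5 to 8 inches of the shaft contribute to $m_e$, and related this qualitatively to the travel of transverse waves during the contact.
Cross measured the squirt for gripping and sliding tips~\cite{Cross2008} and, more recently, the speed and spin of the ball as functions of the impact point~\cite{Cross2025}.

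The work closest to ours is that of Kim~\cite{Kim}, who applied Stronge's theory of frictional impact~\cite{Stronge}.
He represented the flexibility of the cue by a short rigid ``cue-end'' of mass $m_c$, half-length $r_c$ and rotational inertia $\nu_cm_cr_c^2$.
To first order in $m_c/M$ he obtained
\be{Kim}
\tan\psi\approx\frac{m_c}{M}\frac{\nu_c\sin\phi\cos\phi}{(1+\nu_c)(1+e_*)}
\left[\frac1\nu+\Big(\frac1\nu+1+\frac1{Q_0}\Big)\frac{e_*}{\cos^2\phi}\right],
\ee
where $e_*$ is the energetic coefficient of restitution and $Q_0=M_c/M$ is the ratio of the mass of the cue to that of the ball.

Neither formula predicts the size of the squirt from the construction of the cue, because $m_e$ must be fitted and $m_c$ was estimated from a video.
Both also imply that the squirt disappears as the moving part of the shaft becomes short.
This conclusion overlooks a second mechanism.
A rounded tip touches the ball away from the axis of the cue, so the large axial force exerts a bending moment on the shaft.
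The off-axis contact is noted in Refs.~\cite{Cross2008,Kim}, but it enters neither Eq.~\eqref{Shepard} nor Eq.~\eqref{Kim}.

In this work we treat the shaft as a continuous beam, keep this moment, and make no assumption about when the tip sticks or slips.
We obtain two results that, to our knowledge, are new.
The first is the squirt formula~\eqref{main}, which contains only separately measurable properties of the equipment.
The second is the lower bound~\eqref{floor}, which holds for every force history, together with its sharp form~\eqref{sharp}.
The reduction of a beam to a memory kernel, on which we rely, is classical~\cite{Graff}; see Ref.~\cite{Biswas} for recent work on transverse impact.

\section{Collision between a billiard ball and an elastic cue-stick}\label{sec:model}

The stroke is horizontal, at the height of the center of the ball, and has initial speed $\vi$.
As in Ref.~\cite{Kim}, we neglect the forces from the hand and the table, keep $\phi$ fixed during the contact, and let the cue move along its axis as a single mass $M_c$.
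Sideways, the shaft is a uniform, linear Euler--Bernoulli beam with mass per unit length $\rho$ and bending stiffness $D$.
We take it to be semi-infinite, since it is much longer than the bending length $\ell$ found below.
The tip is a massless pad that shortens along the axis by an amount $\delta(t)$.

We take $\hat x$ along the stroke and $\hat y$ toward the side that is struck.
Seen from the center of the ball, the contact point is at $R(-\cos\phi,\sin\phi)$.
It lies at a distance $h>0$ from the axis of the cue, on the side facing the center of the ball.
If the tip is a spherical dome with radius of curvature $r$, the center of the dome is at $(R+r)(-\cos\phi,\sin\phi)$, so that
\be{h}
h=r\sin\phi .
\ee

Let the force on the ball be $(P,-T)$, and define the impulses
$$
p(t)=\int_0^tP\,du,\qquad J(t)=\int_0^tT\,du .
$$
The velocity and the angular velocity of the ball are
\be{ball}
M\vec V=(p,-J),\qquad \nu MR\,\Omega_z=J\cos\phi-p\sin\phi .
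\ee
If the contact ends at $t=\tau$, the squirt angle is given by $\tan\psi=J(\tau)/p(\tau)$.

Let $w(\xi,t)$ be the deflection of the shaft along $\hat y$ at a distance $\xi$ behind the tip.
Bending moves the contact point sideways by $w_0=w(0,t)$ and forward by $g=-h\,w_\xi(0,t)$.
The force $(-P,T)$ on the cue does work through these two displacements, and the principle of virtual work gives
\be{beam}
\rho\,w_{tt}+D\,w_{\xi\xi\xi\xi}=0,\qquad
D\,w_{\xi\xi\xi}(0,t)=T,\qquad D\,w_{\xi\xi}(0,t)=-hP .
\ee
Initially $w=w_t=0$.
We denote Laplace transforms by a tilde.
The solution that decays as $\xi\to\infty$ is
$$
\tilde w=\frac{e^{-\chi\xi}}{2D\chi^3}\Big[(\tilde T-\chi h\tilde P)\cos\chi\xi+\chi h\tilde P\sin\chi\xi\Big],
\qquad \chi=\Big(\frac{\rho}{4D}\Big)^{1/4}\sqrt s .
$$
We write $*$ for convolution on $[0,t]$, so that $1*P=p$, and we set $A(t)=1/\sqrt{\pi t}$, so that $\tilde A=s^{-1/2}$.
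Evaluating $\tilde w$ and $\tilde w_\xi$ at $\xi=0$, we find
\be{response}
Z\dot w_0=A*T-BP,\qquad Zg=BJ-2B^2A*P ,
\ee
where
\be{ZB}
Z=\Big(\frac{\rho^3D}{4}\Big)^{1/4},\qquad B=h\Big(\frac{\rho}{4D}\Big)^{1/4},\qquad ZB=\frac{\rho h}{2}.
\ee
The product $ZB$ does not depend on the stiffness.
This fact underlies Sec.~\ref{sec:floor}.

During the contact, the velocity of the surface of the ball relative to the tip is tangential.
We write it as $\sigma(\sin\phi,\cos\phi)$.
The contact point of the tip moves with velocity $(\vi-p/M_c-\dot\delta+\dot g,\ \dot w_0)$, so Eq.~\eqref{ball} gives
\begin{align}
\sigma\sin\phi&=\frac{\beta_xp-\beta_\times J}{M}-\vi+\dot\delta-\dot g,\label{axial}\\
\sigma\cos\phi&=\frac{\beta_\times p-\beta_yJ}{M}-\dot w_0,\label{lateral}
\end{align}
with
$$
\beta_x=1+\frac1{Q_0}+\frac{\sin^2\phi}{\nu},\qquad
\beta_y=1+\frac{\cos^2\phi}{\nu},\qquad
\beta_\times=\frac{\sin\phi\cos\phi}{\nu}.
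$$

The normal force on the ball is $P\cos\phi+T\sin\phi$, and the friction force is $P\sin\phi-T\cos\phi$.
We use a single friction coefficient $\mu=\tan\alpha\le1$ and stay inside the miscue limit, $0<\phi<\alpha$.
Coulomb's law then reads
\be{Coulomb}
-\kappa_-P\le T\le\kappa_+P,\qquad
T=\kappa_+P\ \text{ if }\sigma>0,\qquad T=-\kappa_-P\ \text{ if }\sigma<0,
\ee
where $\kappa_\pm=\tan(\alpha\pm\phi)$ and $0<\kappa_-<\kappa_+$.

\section{The collision process: stick and slip}\label{sec:process}

In this section we do not specify how the pad produces the axial force.
We allow $P$ to be any \emph{pulse}, that is, any continuous function $P\ge0$ with $P(0)=0$.
We use the notation $F_+=\max(F,0)$ and $\|F\|_t=\max_{0\le u\le t}|F(u)|$.

Inserting Eq.~\eqref{response} into Eq.~\eqref{lateral}, we get
\be{S}
S\equiv Z\sigma\cos\phi=f-y,\qquad f\equiv BP+\lambda K_\infty p,\qquad y\equiv G*T ,
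\ee
where
$$
G(t)=\lambda+A(t),\qquad \lambda=\frac{\beta_yZ}{M},\qquad K_\infty=\frac{\beta_\times}{\beta_y}.
$$
Let $H$ be the function with $\tilde H=1/(\sqrt s+\lambda)$.
Then $G*H=1$, and hence $J=H*y$.
Explicitly,
\be{H}
H(t)=\frac1\pi\int_0^\infty\frac{\sqrt x\,e^{-xt}}{x+\lambda^2}\,dx=A(t)-\lambda\,\cE(\lambda\sqrt t),
\qquad \lambda\,(1*H)=1-\cE(\lambda\sqrt t),
\ee
where $\cE(z)=e^{z^2}{\rm erfc}\,z=(2/\sqrt\pi)\int_0^\infty e^{-x^2-2zx}dx$.
These integrals show that $H$ is decreasing, that $0<H\le A$, and that
\be{Ebounds}
0<\cE(z)\le\min\Big(1,\frac1{\sqrt\pi z}\Big),\qquad
0\le\cE(z)-1+\frac{2z}{\sqrt\pi}\le z^2 .
\ee

Suppose first that the tip sticks throughout the contact.
Then $y=f$, and the sideways impulse is exactly
\be{stick}
J_s=K*P,\qquad K(t)=BH(t)+K_\infty\big[1-\cE(\lambda\sqrt t)\big].
\ee
Thus $K(t)$ is the squirt produced by an impulse delivered a time $t$ before separation.
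By Eq.~\eqref{Ebounds},
\be{Kapprox}
0\le\frac{1}{\sqrt\pi}\Big(2\lambda K_\infty\sqrt t+\frac{B}{\sqrt t}\Big)-K(t)\le K_\infty\lambda^2t+\eta,
\qquad \eta\equiv\lambda B=\frac{\beta_y\rho h}{2M}.
\ee

The tip cannot in general stick all the time.
For instance, if $P\propto t$ at first, Eq.~\eqref{stick} requires $T\propto\sqrt t$, which violates Eq.~\eqref{Coulomb}.
We control the slip with a comparison principle of the kind known for Volterra equations with monotone kernels~\cite{GLS}.
We prove the version that we need.

\medskip
\noindent\emph{Comparison principle.
Let $v$ be bounded and measurable on $[0,\tau]$, with $v_+$ continuous and $v_+(0)=0$.
If $H*v$ is non-increasing on every interval on which $v>0$, then $v\le0$ everywhere.}
\medskip

Suppose that $m=\max v_+>0$.
By uniform continuity, $v$ reaches $m/2$ in only finitely many components of the set $\{v>0\}$.
Let $t_1<t_2$ be the end points of the first component in which it reaches $m$.
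Then $v\le m'$ on $[0,t_1]$ for some $m'$ with $0\le m'<m$.
Split $v-m'$ into its part $n_1\le0$ on $[0,t_1]$ and its part $n_2$ after $t_1$, so that
$$
H*n_2=H*v-m'\,(1*H)+H*|n_1| .
$$
The left-hand side vanishes up to $t_1$.
Each term on the right is non-increasing on $(t_1,t_2)$, the last one because $H$ is decreasing.
Hence $H*n_2$ starts from zero and is non-increasing on $[0,t_2)$.
Since $G\ge0$, the same is true of $G*H*n_2=1*n_2$.
Therefore $v\le m'$ on $(t_1,t_2)$, which is a contradiction.

We can now establish four facts about Eqs.~\eqref{Coulomb} and~\eqref{S}.

\begin{enumerate}
\item \emph{A solution exists for every pulse.}
The functions obeying $-\kappa_-P\le T\le\kappa_+P$ form a nonempty, closed, bounded, convex subset of $L^2(0,\tau)$.
The friction law is equivalent to $\int_0^\tau(G*T-f)(T'-T)\,dt\ge0$ for all $T'$ in this set.
On such a set, a variational inequality with a continuous monotone operator has a solution~\cite[Ch.~III]{KS}.
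Convolution with $G$ is continuous on $L^2$.
It is monotone because $G$ is a positive superposition of the functions $e^{-xt}$ with $x\ge0$, and $Y=e^{-xt}*T$ satisfies $\int_0^\tau TY\,dt=Y(\tau)^2/2+x\int_0^\tau Y^2dt\ge0$.
As $T$ is bounded, $y$ and $S$ are continuous and vanish at $t=0$.

\item \emph{The solution is unique and depends continuously on the pulse.}
For two pulses and corresponding solutions, take
$v=y_1-y_2-\|f_1-f_2\|_t-\kappa_+G*|P_1-P_2|$.
Where $v>0$ we have $S_1<S_2$, so $S_1<0$ or $S_2>0$.
In either case Eq.~\eqref{Coulomb} gives $T_1-T_2\le\kappa_+|P_1-P_2|$.
Since $H*\|f_1-f_2\|$ is non-decreasing, $H*v$ is non-increasing there.
Hence $v\le0$, and by symmetry
\be{Lip}
|y_1-y_2|\le\|f_1-f_2\|_t+\kappa_+G*|P_1-P_2| .
\ee

\item \emph{The slip velocity is bounded.}
Where $y<0$ we have $S>0$ and $T\ge0$.
Where $y>\|f\|_t$ we have $S<0$ and $T\le0$.
The choices $v=-y$ and $v=y-\|f\|_t$ therefore give
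\be{apriori}
0\le y\le\|f\|_t,\qquad |S|\le\|f\|_t .
\ee

\item \emph{The stick solution encloses the true one.}
Let $P$ be Lipschitz continuous.
The force needed for sticking is $T_s=\dot J_s=H*\dot f$, and it exceeds the two friction limits by
$$
X^{\pm}=(\pm T_s-\kappa_\pm P)_+ .
$$
Take $v=\pm S-G*X^\pm$, for which $H*v=\pm(J_s-J)-1*X^\pm$.
Where $v>0$ we have $T=\pm\kappa_\pm P$, so the derivative of $H*v$ is $\pm T_s-\kappa_\pm P-X^\pm\le0$.
It follows that
\be{enclose}
-G*X^-\le S\le G*X^+,\qquad
J_s-1*X^+\le J\le J_s+1*X^- .
\ee
\end{enumerate}
For a measured force history, Eqs.~\eqref{stick} and~\eqref{enclose} bracket the squirt angle without any need to locate the transitions between stick and slip.

\section{The state of the ball after the impact}\label{sec:state}

We now let the pad determine $P$.
We use the bilinear law~\cite{Stronge}, with stiffness $k$ in compression and $k/e_*^2$ in restitution, where $0<e_*\le1$:
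\be{pad}
P=\Pi_+,\qquad \Pi(t)=\frac{k}{e_*^2}\Big[\delta(t)-(1-e_*^2)\max_{u\le t}\delta(u)\Big].
\ee
Such a pad returns the fraction $e_*^2$ of the work done on it.
The collision ends at the first time $\tau>0$ at which $P$ returns to zero.
Integrating Eq.~\eqref{axial}, we have
\be{delta}
\delta=\vi t-\frac{\beta_x}{M}\,1*p+\Delta,\qquad
\Delta=\frac{\beta_\times}{M}\,1*J+g+\sin\phi\;(1*\sigma) .
\ee

The coupled problem has exactly one solution.
Indeed, a pulse determines $y$, then $\delta$ by Eq.~\eqref{delta}, and then a new pulse by Eq.~\eqref{pad}.
By Eqs.~\eqref{response} and~\eqref{Lip}, with $J=H*y$ and $H\le A$, two new pulses differ by at most a constant times $A*\|P_1-P_2\|$ on any bounded interval.
The $n$-th iterate of the map gains the factor $t^{n/2}/\Gamma(1+n/2)$, so it is a contraction for large $n$.

If $\Delta$ is dropped, the solution is elementary.
With $\omega=\sqrt{\beta_xk/M}$, $t_c=\pi/2\omega$ and $\tau_0=(1+e_*)t_c$, it is
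\be{P0}
P_0(t)=\frac{M\vi\omega}{\beta_x}\times
\begin{cases}\sin\omega t,&0\le t\le t_c,\\ \cos[\omega(t-t_c)/e_*],&t_c\le t\le\tau_0,\end{cases}
\qquad \int_0^{\tau_0}P_0\,dt=\frac{(1+e_*)M\vi}{\beta_x}.
\ee
The corresponding $\Pi_0$ crosses zero at $\tau_0$ with nonzero slope and decreases linearly afterwards.
The contact time defines a bending length and a mass ratio,
\be{ell}
\ell=\Big(\frac{4D\tau_0^2}{\rho}\Big)^{1/4},\qquad \epsilon=\frac{\rho\ell}{M}.
\ee
For an ordinary cue, $\epsilon$ and $h/\ell$ are both small and are comparable.
We therefore put $h/\ell=\zeta\epsilon$ and expand in $\epsilon$ with $\zeta$ bounded.

In the following three steps we use units with $M=\vi=\tau_0=1$, in which
$$
Z=\frac\epsilon2,\qquad B=\zeta\epsilon,\qquad \lambda=\frac{\beta_y\epsilon}{2},\qquad g=2\zeta J-4\zeta^2\epsilon\,A*P .
$$
We work on $0\le t\le2$, continuing the equations formally past $\tau$.
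The constants depend only on $\phi,\mu,\nu,Q_0,e_*$ and the bound on $\zeta$.

\begin{enumerate}
\item \emph{The pulse is regular, uniformly in $\epsilon$.}
Equation~\eqref{apriori} gives $|\sigma|\le C\|P\|_t$ and $0\le J\le C\epsilon\|P\|_t$.
Then Eqs.~\eqref{pad} and~\eqref{delta} give $\|P\|_t\le Ct+CA*\|P\|$, and by iteration $P\le Ct$.
Consequently $\delta=t+O(t^{3/2})$, and $P\ge kt/2$ on an interval $[0,t_1]$, with $t_1<1$ independent of $\epsilon$.

Because $|T|\le\kappa_+P$, the function $\delta+4\zeta^2\epsilon A*P$ has a bounded derivative.
The modulus of continuity $\varpi$ of $P$ thus obeys $\varpi(u)\le Cu+C\epsilon\,\varpi(u)$.
For small $\epsilon$ this shows that $|\dot P|\le C$, and hence that $|T_s|\le C_1\epsilon$ for some constant $C_1$.

\item \emph{The pulse is close to $P_0$.}
The functions $X^\pm$ are at most $C_1\epsilon$, and they vanish outside the set $N=\{t:P<C_1\epsilon/\kappa_-\}$.
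By step 1, $N\cap[0,t_1]$ has length $O(\epsilon)$.
Let $t_2$ be the first time after $t_1$ at which $P=C_1\epsilon/\kappa_-$, with $t_2=2$ if there is none.
Since $1*G\le C\sqrt t$, Eq.~\eqref{enclose} bounds the distance slipped:
$$
\int_0^t|\sigma|\,du\le C\int_{N\cap[0,t]}\sqrt{t-u}\,du\le C\epsilon+C(t-t_2)_+^{3/2}.
$$
The other terms of $\Delta$ are $O(\epsilon)$.
Gronwall's inequality, applied to Eqs.~\eqref{pad} and~\eqref{delta}, now gives
\be{close}
|\Pi-\Pi_0|\le C\epsilon+C(t-t_2)_+^{3/2}.
\ee
As $\Pi>0$ on $[t_1,t_2]$, this forces $t_2\le1+O(\epsilon)$.
Then $\Pi(t_2)=C_1\epsilon/\kappa_-$, so $\Pi_0(t_2)=O(\epsilon)$ and $t_2=1+O(\epsilon)$.
At $t=t_2+n\epsilon$, Eq.~\eqref{close} gives $\Pi\le C\epsilon-nk\epsilon/e_*+C(n\epsilon)^{3/2}$, which is negative for a large fixed $n$ and small $\epsilon$.
We conclude that $\tau=1+O(\epsilon)$, that $P=P_0+O(\epsilon)$ on $[0,\tau]$, and that $N\cap[0,\tau]$ has length $O(\epsilon)$.

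\item \emph{Slip contributes only at second order.}
The integrals of $X^\pm$ over $[0,\tau]$ are now $O(\epsilon^2)$, so $J(\tau)=(K*P)(\tau)+O(\epsilon^2)$ by Eq.~\eqref{enclose}.
Since $\int_0^2K\,dt=O(\epsilon)$ and $P_0$ is Lipschitz continuous, replacing $P$ by $P_0$ and $\tau$ by $1$ costs $O(\epsilon^2)$.
So does replacing $K$ by its approximation in Eq.~\eqref{Kapprox}.
Finally, $p(\tau)=\int_0^1P_0\,dt+O(\epsilon)$.
\end{enumerate}

Restoring the units and using Eq.~\eqref{h}, we obtain the squirt angle,
\be{main}
\boxed{\ \tan\psi=\frac{\sin\phi}{\sqrt\pi}\left[C_+\,\frac{\rho\ell\cos\phi}{\nu M}+C_-\,\frac{r}{\ell}\right]+O(\epsilon^2).\ }
\ee
Here $C_\pm$ are the averages of $(1-t/\tau_0)^{\pm1/2}$ with the weight $P_0$:
\be{Cpm}
C_\pm=\frac{\pi}{2(1+e_*)^{1\pm1/2}}\int_0^1\Big[e_*(e_*x)^{\pm1/2}\sin\frac{\pi x}{2}+(e_*+x)^{\pm1/2}\cos\frac{\pi x}{2}\Big]dx .
\ee
They are $(C_+,C_-)\approx(0.67,1.63)$ for $e_*=3/4$ and $(0.69,1.59)$ for $e_*=1$.
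The friction coefficient enters only the remainder, whose estimate is not uniform as $\phi$ approaches the miscue limit.
The speed and the spin of the ball follow from Eqs.~\eqref{ball} and~\eqref{P0}:
\be{final}
V=\frac{(1+e_*)\vi}{\beta_x}\,[1+O(\epsilon)],\qquad
R\,\Omega_z=-\frac{V}{\nu}\sin(\phi-\psi).
\ee
At zeroth order they agree with Ref.~\cite{Kim}.

The first term of Eq.~\eqref{main} has the form of Eq.~\eqref{Shepard} for small $m_e$, with the end-mass now determined:
\be{me}
m_e=\frac{C_+}{\sqrt\pi}\,\rho\ell=C_+\sqrt{\frac{2}{\pi}}\;\rho^{3/4}D^{1/4}\tau_0^{1/2}.
\ee
The second term has no counterpart in Eqs.~\eqref{Shepard} and~\eqref{Kim}.
The moment $hP$ bends the end of the shaft toward the center of the ball, and the gripping tip pushes the ball that way.
The effect does not depend on the beam description.
If the torque $-hP$ is added to the rigid cue-end of Ref.~\cite{Kim}, then $\ddot w_0=T/m_c+(r_cT-hP)/(\nu_cm_cr_c)$, or
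$$
T=\frac{\nu_cm_c}{1+\nu_c}\,\ddot w_0+\frac{hP}{(1+\nu_c)r_c}.
$$
The last term survives as $m_c\to0$.

\section{The smallest possible squirt}\label{sec:floor}

A softer shaft or a harder tip shortens $\ell$.
This reduces the first term of Eq.~\eqref{main} but increases the second.
One may ask whether a different pad, or a favorable sequence of slips, could make both small.
To answer this, we return to an arbitrary pulse with $p(\tau)>0$ and make no expansion.

For $0<\theta\le1$, let $K_\theta$ be the kernel~\eqref{stick} with $B$ replaced by $\theta B$.
Its derivative is
$$
\dot K_\theta=H\,(\lambda K_\infty-\theta B\Lambda),\qquad \Lambda=-\dot H/H .
$$
By Eq.~\eqref{H}, $\Lambda$ is the mean of $x$ with the weight $\sqrt x\,e^{-xt}/(x+\lambda^2)$, and $-\dot\Lambda>0$ is the variance.
Since $H$ is unbounded, $\Lambda\to\infty$ as $t\to0$.
Rescaling $x$ by $t$ shows that $t^{3/2}H$ is increasing, so $\Lambda\le3/(2t)$.
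Hence $K_\theta$ decreases to a single minimum $K_\theta^{\min}>0$, at a time $t_\theta\le3\theta B/(2\lambda K_\infty)$, and increases afterwards.
Using Eq.~\eqref{Kapprox} with $B\to\theta B$, and then Eq.~\eqref{ZB}, we find
\be{Kmin}
\sqrt\theta\,\Psi-\frac52\,\theta\eta\le K_\theta^{\min}\le\sqrt\theta\,\Psi,\qquad
\Psi\equiv2\sqrt{\frac{2\lambda K_\infty B}{\pi}}=2\sqrt{\frac{\beta_\times\rho h}{\pi M}} .
\ee
As a function of $\lambda\sqrt t$, the kernel involves only $K_\infty$ and $\theta\eta$.
Thus $K_\theta^{\min}$ is exactly independent of $D$.

If the tip sticks throughout, Eq.~\eqref{stick} gives $\tan\psi\ge K_1^{\min}$ at once.
Slip with $\sigma>0$ can lower the squirt, and we bound its effect in three steps.

\begin{enumerate}
\item \emph{We select part of the impulse.}
Let $\mathcal O=\{t:\sigma>0\}$, and let $\bar p(t)$ be the integral of $P$ over the part of $[0,t]$ outside $\mathcal O$.
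Following Skorokhod's reflection construction~\cite{Skorokhod}, define
\be{q}
q(t)=\min_{0\le u\le t}\Big[p(u)+\frac{\bar p(t)-\bar p(u)}{\theta}\Big].
\ee
Directly from this definition, $q(0)=0$, $q\le p$, and
\be{qinc}
0\le q(t')-q(t)\le\frac{\bar p(t')-\bar p(t)}{\theta}\qquad(t'>t).
\ee
Hence $q=1*W$, where $0\le\theta W\le P$ and $W=0$ on $\mathcal O$.

\item \emph{The selected impulse produces squirt at a rate of at least $K_\theta^{\min}$.}
Split $K_\theta=K_\downarrow+K_\uparrow$, with $K_\downarrow(t)=K_\theta(\min(t,t_\theta))$.
The function $K_\downarrow$ is non-increasing and is at least $K_\theta^{\min}$.
The function $K_\uparrow$ is non-decreasing and vanishes before $t_\theta$.
Take
$$
v=\theta BW+\lambda K_\infty q-G*\dot K_\uparrow*W-y,\qquad\text{for which}\qquad H*v=K_\downarrow*W-J .
$$
Outside $\mathcal O$ we have $y\ge f\ge\theta BW+\lambda K_\infty q$, so $v\le0$.
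Since $W=0$ on $\mathcal O$, it follows that $v_+=(v-\theta BW)_+$, which is continuous and vanishes at $t=0$.
On an interval in $\mathcal O$, the term $K_\downarrow*W$ is non-increasing because $W=0$, while $\dot J=\kappa_+P\ge0$.
The comparison principle gives $v\le0$, and therefore
\be{Jq}
J\ge K_\downarrow*W\ge K_\theta^{\min}\,q\qquad\text{at all times.}
\ee

\item \emph{Friction accounts for the rest.}
Let $u$ attain the minimum in Eq.~\eqref{q} for $t=\tau$.
Equation~\eqref{qinc} gives $q(u)\ge p(u)$, so $J(u)\ge K_\theta^{\min}p(u)$.
The inequality $q(\tau)\le p(\tau)$ gives $\bar p(\tau)-\bar p(u)\le\theta\,[p(\tau)-p(u)]$.
Since $T=\kappa_+P$ on $\mathcal O$ and $T\ge-\kappa_-P$ elsewhere,
$$
J(\tau)-J(u)\ge\big[\kappa_+-\theta(\kappa_++\kappa_-)\big]\,\big[p(\tau)-p(u)\big].
$$
\end{enumerate}

Adding the two contributions, we obtain, for every pulse, every stiffness and every $0<\theta\le1$,
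\be{floor0}
\tan\psi\ge\min\big\{K_\theta^{\min},\ \kappa_+-\theta(\kappa_++\kappa_-)\big\}.
\ee
For any practical cue $\Psi<\kappa_+$, and we may choose $\theta$ so that the second entry equals $\Psi$.
Then Eq.~\eqref{Kmin} yields
\be{floor}
\boxed{\ \tan\psi\ge2\sqrt{\frac{\theta\beta_\times\rho h}{\pi M}}-\frac{5\theta\beta_y\rho h}{4M},\qquad
\theta=\frac{\kappa_+-\Psi}{\kappa_++\kappa_-}.\ }
\ee
For a light shaft, $\eta\to0$ at fixed $\phi$, $\mu$ and $\nu$, the right-hand side is $\sqrt{\theta_0}\,\Psi+O(\eta)$, where
$$
\theta_0=\frac{\kappa_+}{\kappa_++\kappa_-}=\frac12\Big(1+\frac{\sin2\phi}{\sin2\alpha}\Big).
$$

Let us show that this leading term cannot be improved.
We use a pulse that consists of a sharp spike followed by a tail.
Let $F$ be a continuous function with unit integral, positive on $(0,t_a)$ and zero elsewhere.
Define
$$
\tilde P_b=\frac{\tilde F}{B\sqrt s+\kappa_-},\qquad T_b=F-\kappa_-P_b,\qquad P=\max\Big(P_b,\frac{T_b}{\kappa_+}\Big).
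$$
Equation~\eqref{H}, with $\lambda$ replaced by $\kappa_-/B$, shows that $P_b>0$ for $t>0$, so $P$ is a pulse.
The Laplace transforms also give
$$
A*T_b=BP_b,\qquad J_b\equiv1*T_b=\cE(\kappa_-\sqrt t/B)*F\ge0 .
$$
Now take
$$
v=y-G*T_b-\lambda K_\infty p=y-BP_b-\lambda J_b-\lambda K_\infty p,\qquad H*v=J-J_b-\lambda K_\infty H*p .
$$
Consider a time at which $v>0$.
If $P=P_b$, then $S<0$ and $T=-\kappa_-P_b\le T_b$.
Otherwise $T\le\kappa_+P=T_b$.
The comparison principle applies, and with Eq.~\eqref{Ebounds} it gives, for $t>t_a$,
\be{upper}
J\le J_b+\lambda K_\infty H*p\le\frac{B}{\kappa_-\sqrt{\pi(t-t_a)}}+2\lambda K_\infty\sqrt{\frac t\pi}\;p .
\ee
Using $P\ge T_b/\kappa_+$ before $t_a$ and $P=-T_b/\kappa_-$ after it, we also have $\kappa_-p(t)\ge J_b(t_a)/\theta_0-J_b(t)$.
Choose $t=\theta_0B/(2\lambda K_\infty)$ and let $t_a\to0$.
Then $J_b(t_a)\to1$ and $J_b(t)=O(\sqrt\eta)$, so Eq.~\eqref{upper} gives $J/p\le\sqrt{\theta_0}\,\Psi+O(\eta)$.
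We end the contact by bringing $P$ to zero in an arbitrarily short time, which changes $p$ and $J$ arbitrarily little.
Combining this with Eqs.~\eqref{floor} and~\eqref{h}, we arrive at
\be{sharp}
\inf_{\rm pulses}\tan\psi=\sin\phi\,\sqrt{\frac{2\rho r\cos\phi}{\pi\nu M}\Big(1+\frac{\sin2\phi}{\sin2\alpha}\Big)}
+O\Big(\frac{\rho r}{M}\Big).
\ee

The bound~\eqref{floor0} extends to a shaft that carries an extra point mass $m_f$ at its end, such as a heavy ferrule.
In Eq.~\eqref{response}, $T$ is then replaced by $T-m_f\ddot w_0$.
Equation~\eqref{S} keeps its form, with $G=\lambda+L*A$ and $f=BL*P+\lambda K_\infty p$.
Here $\tilde L=Z/(Z+m_f\sqrt s)$, and $L\ge0$ by Eq.~\eqref{H}.
With $\gamma=1+\beta_ym_f/M$, the kernel that satisfies $G*H=1$ is given by
$$
\tilde H=\frac{m_f}{\gamma Z}+\frac{1}{\gamma^2(\sqrt s+\lambda/\gamma)},\qquad
\tilde L\tilde H=\frac{1}{\gamma(\sqrt s+\lambda/\gamma)} .
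$$
Thus $H$ is a positive delta function plus a positive decreasing function.
The comparison principle remains valid for continuous $v$, since the delta function only adds a downward jump to $H*n_2$ at $t_1$.
The kernel $K_\theta(t)$ becomes
$$
\theta B\,L*H+\lambda K_\infty(1*H)=K_f+\frac1\gamma K_{\theta/\gamma}\Big(\frac{t}{\gamma^2}\Big),\qquad
K_f=\frac{\beta_\times m_f}{M+\beta_ym_f}.
$$
The three steps go through with $\theta BW$ replaced by $\theta BL*W$, and they give
\be{ferrule}
\tan\psi\ge\min\Big\{K_f+\frac1\gamma K^{\min}_{\theta/\gamma},\ \kappa_+-\theta(\kappa_++\kappa_-)\Big\}.
\ee
The constant $K_f$ is Shepard's formula~\eqref{Shepard} with $m_e=m_f$.
It is all that remains of the kernel when $\rho\to0$.

\section{Summary: The squirt of an elastic cue}\label{sec:summary}

We have analyzed the stroke of a ball by a cue with a continuously bending shaft and a rounded tip.
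The problem has a unique solution with Coulomb friction.
For a bilinear pad, slip affects the squirt only at second order, and the state of the ball is given by Eqs.~\eqref{main} and~\eqref{final}.
To first order the squirt can also be written as
\be{cosh}
\tan\psi\approx\frac{\sqrt{C_+C_-}}{2}\,\Psi\Big(\frac{\ell}{\ell_*}+\frac{\ell_*}{\ell}\Big),\qquad
\ell_*=\sqrt{\frac{C_-\,\nu Mr}{C_+\,\rho\cos\phi}} .
\ee
It has a minimum at $\ell=\ell_*$, whereas Eqs.~\eqref{Shepard} and~\eqref{Kim} increase monotonically with the moving length of the shaft.

As an illustration, take $M=210$~g, $\nu=2/5$, $e_*=3/4$ and $\rho=0.1$~kg/m, which correspond to the cue and ball of Ref.~\cite{Kim}.
We add the representative values $D=16$~N\,m$^2$ and $r=10$~mm, and set $b=R/2$.
Table~\ref{tab} lists the two terms of Eq.~\eqref{main}.

\begin{table}[htb]
\begin{tabular}{c|c|c|c|c}
\hline
\ $\tau_0$ (ms)\ &\ $\ell$ (cm)\ &\ inertial term\ &\ moment term\ &\ sum\ \\
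\hline
0.5 & 11 & 0.022 & 0.041 & 0.063\\
1 & 16 & 0.031 & 0.029 & 0.060\\
2 & 22 & 0.044 & 0.020 & 0.064\\
\hline
\end{tabular}
\caption{First-order contributions to $\tan\psi$ for the values given in the text.}\label{tab}
\end{table}

The bending length is comparable to the 12~cm estimated in Ref.~\cite{Kim} and to the 5 to 8 inches of Ref.~\cite{Alciatore}.
It is also close to $\ell_*\approx15$~cm.
Across the table, which spans a factor of 4 in the contact time or equivalently 16 in the stiffness, each term changes by a factor of 2 while the sum changes by less than 10\%.
This offers an explanation of the reported weak dependence of the squirt on the hardness of the tip~\cite{Alciatore}.
For $\mu=0.7$, Eq.~\eqref{floor} shows that no stiffness and no force history can bring $\tan\psi$ below $0.047$ in this example.
A substantial reduction requires a smaller product $\rho h$, that is, a lighter shaft or a contact point closer to the axis.

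These statements are proved for the model of Sec.~\ref{sec:model}, and we have not tested them against measurements.
The first-order angles in the table, about $3.5^\circ$, lie somewhat above the $2^\circ$ to $3^\circ$ usually quoted for ordinary pool cues~\cite{Alciatore}; Eq.~\eqref{Kim} with $m_c=12$~g, $\nu_c=1/3$ and $Q_0=18/7$ gives $1.3^\circ$.
The terms of $K$ omitted in Eq.~\eqref{main} are negative and amount to roughly a tenth of the result.
A tip that flattens under load may also have a smaller $h$ than Eq.~\eqref{h}, in which case $r$ should be replaced by $h/\sin\phi$.
The model leaves out the taper of the shaft, the shear of the pad, the change of $\phi$ during the contact, and the softening of the shaft by the axial load.
The last effect is governed by $MV/\sqrt{\rho D}$, so the theory is most reliable for gentle strokes.
A direct test would be to vary $r$ on one shaft at fixed $b$ and fixed contact time.
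Equation~\eqref{main} predicts the slope $\partial\tan\psi/\partial r=C_-b/(\sqrt\pi R\ell)$, whereas Eqs.~\eqref{Shepard} and~\eqref{Kim} predict no change.

\begin{thebibliography}{99}
\bibitem{Coriolis} G.-G. Coriolis, \emph{Th\'eorie math\'ematique des effets du jeu de billard} (Carilian-Goeury, Paris, 1835).
\bibitem{Shepard} R. Shepard, \emph{Everything you always wanted to know about cue ball squirt, but were afraid to ask} (2001), \url{https://billiards.colostate.edu/physics/Shepard_squirt.pdf}.
\bibitem{Alciatore} D. G. Alciatore, Technical Proof TP A.31 and online resources on squirt, end-mass and stiffness, \url{https://www.engr.colostate.edu/~dga/pool/endmass/} and \url{https://www.engr.colostate.edu/~dga/pool/squirt}.
\bibitem{Cross2008} R. Cross, ``Cue and ball deflection (or `squirt') in billiards,'' Am. J. Phys. \textbf{76}, 205 (2008).
\bibitem{Cross2025} R. Cross, ``Impact of a cue with a billiard ball,'' Proc. Inst. Mech. Eng. P: J. Sports Eng. Technol. \textbf{239}, 647 (2025).
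\bibitem{Kim} H.-C. Kim, ``Motions of a billiard ball after a cue stroke,'' arXiv:2104.11232 (2021).
\bibitem{Stronge} W. J. Stronge, \emph{Impact Mechanics}, 2nd ed. (Cambridge University Press, 2018).
\bibitem{Graff} K. F. Graff, \emph{Wave Motion in Elastic Solids} (Clarendon Press, Oxford, 1975).
\bibitem{Biswas} S. Biswas and A. Chatterjee, ``Transverse impact of a Hertzian sphere with an infinite Rayleigh beam,'' arXiv:2611.16798 (2026).
\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, 1990).
\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications} (Academic Press, New York, 1980).
\bibitem{Skorokhod} A. V. Skorokhod, ``Stochastic equations for diffusion processes in a bounded region,'' Theory Probab. Appl. \textbf{6}, 264 (1961).
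\end{thebibliography}

\end{document}
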